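\documentclass{amsart}

\usepackage{amssymb}
\usepackage[headings]{fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\DD}{\mathbb D}
\newcommand{\Hh}{\mathbb H}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\Ap}{\mathbb A^+}
\newcommand{\Bp}{\mathbb B^+}
\newcommand{\Brig}{\mathbb B^+_{\mathrm{rig}}}
\newcommand{\OO}{\mathcal O}
\newcommand{\calH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\XX}{\mathfrak X}
\newcommand{\vp}{\varphi}
\newcommand{\Dcris}{\DD_{\mathrm{cris}}}
\newcommand{\HIw}{H_{\mathrm{Iw}}}
\newcommand{\kato}{\mathbf z}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
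\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Wach Modules and Bounded $p$-adic $L$-functions: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lei, Loeffler and Zerbes used Wach modules to express the two $p$-adic $L$-functions of a supersingular newform of any weight in terms of two bounded ones, and to bound the corresponding Selmer groups. We give a short proof of these results. The freeness statement behind the Coleman maps is obtained modulo $p$ from a parity argument, and it holds for every basis of the Wach module of a lattice. The decomposition follows on viewing an Iwasawa cohomology class as a distribution on $\Zp$. Neither Perrin-Riou's exponential map nor its reciprocity law is used.
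\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}

Let $f$ be a normalized newform of weight $k\ge2$, and let $p$ be an odd prime not dividing its level. As in \cite{LLZ10}, we suppose that the character of $f$ takes the value $1$ at $p$. Write $\alpha,\beta$ for the roots of the Hecke polynomial $Y^2-a_pY+p^{k-1}$. To a root $\lambda$ with $v_p(\lambda)<k-1$, Amice--V\'elu \cite{AV75} and Vi\v{s}ik \cite{Vis76} attach a $p$-adic $L$-function $L_{p,\lambda}$. If $f$ is supersingular at $p$, meaning that $v_p(a_p)>0$, then both roots qualify. However, the two functions are in general unbounded, so they cannot generate characteristic ideals.

For $a_p=0$, Pollack \cite{Pol03} expressed them in terms of two bounded functions. Selmer groups matching these were found by Kobayashi \cite{Kob03} for elliptic curves and by Lei \cite{Lei11} in higher weight. Sprung \cite{Spr12} treated elliptic curves with $a_p\neq0$. Lei, Loeffler and Zerbes \cite{LLZ10} then dealt with arbitrary $k$ and $a_p$ by means of Wach modules. Their Coleman maps are an ingredient in the recent work of Castella, Liu and Wan \cite{CLW26} on Kato's main conjecture. Gajek-Leonard and Lei \cite{GL26} have found a decomposition which needs no $p$-adic Hodge theory, under the restriction $k\le p+1$.

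\subsection{Statement of the main results}

We reprove the main results of \cite{LLZ10}, namely Theorems 1.2--1.4 and Corollary 1.5 there, in all weights and for the same Coleman maps. The starting point is a statement about the Wach module $\NN(T)$.

\begin{theorem}\label{free}
Let $T$ be a stable lattice in a crystalline representation of $G_{\Qp}$. For every basis $n_1,\dots,n_d$ of $\NN(T)$, the elements $(1+\pi)\vp(n_i)$ form a basis of $(\vp^*\NN(T))^{\psi=0}$ over the Iwasawa algebra $\Lambda$.
\end{theorem}

Coordinates in such a basis define Coleman maps $\Col_i$. For $V=V_{\bar f}(k-1)$, we call the bases allowed in \cite{LLZ10} \emph{good} (Definition~\ref{good}). They always exist, and the Berger--Li--Zhu basis is good whenever it is defined. Applying the Coleman maps to Kato's zeta element gives $L_{p,1},L_{p,2}\in\Lambda[1/p]$.

\begin{theorem}\label{decomp}
Let $f$ be supersingular at $p$. For every good basis there is a $2\times2$ matrix $\mathcal M$ of distributions on $\Zp^\times$, determined by $k$, $a_p$ and the basis, such that
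\[
 \begin{pmatrix}L_{p,\alpha}\\ L_{p,\beta}\end{pmatrix}=\mathcal M\begin{pmatrix}L_{p,1}\\ L_{p,2}\end{pmatrix}.
\]
The basis, and hence $\mathcal M$, can be chosen to depend only on $k$ and $a_p$.
\end{theorem}

Fix a $G_\QQ$-stable lattice $T\subset V$. Let $\XX_i$ be the Pontryagin dual of the Selmer group defined by $\Col_i$ (Definition~\ref{selmerdef}), and put $I_i=\Col_i(\HIw^1(\Qp,T))$.

\begin{theorem}\label{selmer}
Let $f$ be supersingular at $p$, or ordinary and not locally split at $p$. Fix a good basis, an index $i\in\{1,2\}$ and a character $\eta$ of $\Delta$. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $f$ is supersingular, $k\ge3$, and either $i=1$ or $\eta$ is trivial;
\item[(b)] $a_p=0$, and the basis is that of Berger--Li--Zhu;
\item[(c)] $f$ is ordinary and $k\ge3$.
\end{itemize}
Then $\XX_i^\eta$ is $\Lambda^\eta$-torsion, and $\varpi^nL_{p,i}^\eta\in\Char(\XX_i^\eta)$ for some $n\ge0$. If, in some basis of $T$, the image of $G_{\QQ_\infty}$ contains $\SL_2(\Zp)$, then the $\eta$-component of Kato's main conjecture for $T$ is equivalent to
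\[
 \Char(\XX_i^\eta)=\Char\big(I_i^\eta/(L_{p,i}^\eta)\big).
\]
Moreover, without assuming any of (a)--(c), there are good bases for which these conclusions hold for all $i$ and $\eta$ at once. For such bases both Selmer groups are $\Lambda$-cotorsion.
\end{theorem}

Cases (a) and (b) cover assumption (A) of \cite{LLZ10}, for the characters $\eta$ specified there, and (c) is assumption (A$'$). The basis in (b) is the one on which the argument of \emph{op.\ cit.} rests when $k=2$. Theorem 1.4 there can also be read as asserting cotorsion in every component, for the basis that has been chosen. Its proof treats only the cases listed above, but the last part of Theorem~\ref{selmer} provides bases for which this stronger reading holds too.

The simplification lies in the two local steps. Theorem~\ref{free} takes two paragraphs: modulo $p$, the element $\gamma-1$ acts to first order as multiplication by $\pi$, because the error term has the wrong parity under complex conjugation. Theorem~\ref{decomp} then needs only a norm estimate and a Gauss sum (Proposition~\ref{regulator}). Section~\ref{existing} compares these arguments with the earlier ones and gives the sources of the ideas.

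We quote the basic theory of Wach modules, Fontaine's isomorphism and the formula for the dual exponential, Kato's theorems on zeta elements, the construction of $L_{p,\lambda}$, non-vanishing theorems for complex $L$-values, and Poitou--Tate duality. All of these also underlie \cite{LLZ10}. One further theorem of Kato is needed only for the case $k=3$, $a_p=2p$, which \emph{op.\ cit.} passes over. No result proved in \cite{LLZ10} is used.

\subsection{Notation}

Fix embeddings of $\overline\QQ$ into $\mathbb C$ and $\overline\QQ_p$, and a compatible system $\zeta_n$ of primitive $p^n$-th roots of unity. Let $\QQ_\infty=\QQ(\mu_{p^\infty})$ and $G_\infty=\Gal(\QQ_\infty/\QQ)=\Delta\times\Gamma$, where $\Delta$ has order $p-1$. The cyclotomic character $\chi$ identifies $G_\infty$ with $\Zp^\times$. We write $\sigma_a=\chi^{-1}(a)$ and take $\gamma=\sigma_{1+p}$ as generator of $\Gamma$.

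Let $E/\Qp$ be a finite extension with ring of integers $\OO$ and uniformizer $\varpi$. Put $\Lambda=\OO[[G_\infty]]$ and $\Lambda_E=\Lambda[1/p]$, and let $\calH\supset\Lambda_E$ be the algebra of locally analytic $E$-valued distributions on $G_\infty$. For a character $\kappa$ of $G_\infty$ we write $\kappa(\mu)=\int\kappa\,d\mu$. A character $\eta$ of $\Delta$ is extended trivially to $\Gamma$, and a superscript $\eta$ denotes the $\eta$-component. Characteristic ideals are taken over $\Lambda^\eta\cong\OO[[\Gamma]]$. We extend scalars tacitly when roots or character values require it.

\section{Representations of \texorpdfstring{$G_{\Qp}$}{G(Qp)}}

This section lists the standard local facts that we use.

\subsection{Power series and distributions}

Let $\Ap=\OO[[\pi]]$ and $\Bp=\Ap[1/p]$, and let $\Brig\subset E[[\pi]]$ be the ring of series converging on the open unit disc. These rings carry operators given by $\vp(1+\pi)=(1+\pi)^p$ and $\sigma_a(1+\pi)=(1+\pi)^a$, and the usual left inverse $\psi$ of $\vp$. Put $q=\vp(\pi)/\pi$ and $t=\log(1+\pi)$.

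The Amice transform $\mu\mapsto\int(1+\pi)^a\,d\mu(a)$ identifies distributions on $\Zp$ with elements of $\Brig$, and $1-\vp\psi$ becomes restriction to $\Zp^\times$. We use it to identify the $\Lambda_E$-modules $\calH$ and $(\Brig)^{\psi=0}$. Let $\|\cdot\|_n$ be the supremum norm on the disc $v_p(\pi)\ge1/(p^n(p-1))$. A distribution has \emph{order $\le r$} if its transform $F$ satisfies $\|F\|_n=O(p^{nr})$. See \cite{Col10a} for these facts. Since $\pi\mapsto(1+\pi)^p-1$ maps the $(n+1)$-th disc into the $n$-th, we have
\begin{equation}\label{norms}
 \|c\,\vp^n(F)\|_n\le\|F\|_0\qquad(c\in\Ap,\ F\in\Brig).
\end{equation}

\subsection{Crystalline representations and Wach modules}\label{wach}

Let $V$ be an $E$-linear representation of $G_{\Qp}$ of dimension $d$, with stable lattice $T$, and let $\DD(T)\subset\DD(V)$ be their \'etale $(\vp,G_\infty)$-modules. Write $\vp^*N$ for the $\Ap$-span of $\vp(N)$. We need the following results of Berger \cite[\S\S II--III]{Ber04}.
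\begin{itemize}
\item[(W1)] If $V$ is crystalline, then $\DD(T)$ is spanned by its Wach module $\NN(T)$. This is a free $\Ap$-module of rank $d$ with a continuous semilinear action of $G_\infty$ which is trivial modulo $\pi$. Put $\NN(V)=\NN(T)[1/p]$.
\item[(W2)] $V$ is crystalline with Hodge--Tate weights in $[0,h]$ if and only if $\DD(V)$ is spanned by a $G_\infty$-stable free $\Bp$-module $N$ of rank $d$ such that $G_\infty$ acts trivially on $N/\pi N$ and $q^h\vp^*N\subset N\subset\vp^*N$. In that case $N=\NN(V)$ and $\NN(T)\subset\vp^*\NN(T)$.
\item[(W3)] In the situation of (W2), put $D=\Dcris(V)$. There is a $\Bp$-linear embedding $\vp^*\NN(V)\subset\Brig\otimes_ED$ compatible with $\vp$, $\psi$ and $G_\infty$. Evaluation at $\pi=0$ identifies $\NN(V)/\pi\NN(V)$ with $D$.
\end{itemize}
Here $\chi$ has Hodge--Tate weight $1$.

\subsection{Iwasawa cohomology and the Fontaine isomorphism}\label{iwasawa}

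Suppose that $V$ is crystalline with non-negative Hodge--Tate weights and has no trivial quotient. Put $\HIw^r(\Qp,T)=\varprojlim H^r(\Qp(\zeta_n),T)$ and $\HIw^r(\Qp,V)=\HIw^r(\Qp,T)[1/p]$. By \cite[\S II.1]{CC99} and \cite[Theorem A.3]{Ber03}, there is an isomorphism of $\Lambda_E$-modules
\[
 \HIw^1(\Qp,V)\cong\NN(V)^{\psi=1},\qquad z\mapsto x_z.
\]
Let $e_{n,j}(z)\in\Qp(\zeta_n)\otimes D$ be the dual exponential of the image of $z$ in $H^1(\Qp(\zeta_n),V(-j))$, where $\Dcris(V(-j))$ is identified with $D$ by means of $t^j$. The formula of Cherbonnier and Colmez, in the form \cite[Theorem II.6]{Ber03} applied to $V(-j)$, reads
\begin{align}
 e_{n,j}(z)&=p^{-n}\vp^{-n}\big(\text{coefficient of $t^j$ in }x_z(\zeta_ne^{t/p^n}-1)\big)\qquad(n\ge1),\label{expn}\\
 e_{0,0}(z)&=(1-p^{-1}\vp^{-1})\,x_z(0)\ \in\ \Fil^0D.\label{exp0}
\end{align}
In these two formulae $\vp$ acts on $D$ alone.

\section{The Coleman maps}

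\subsection{Construction}

\begin{proof}[Proof of Theorem~\ref{free}]
Write $N=\NN(T)$. The elements $(1+\pi)^a$ with $a\in\{0\}\cup\chi(\Delta)$ form a basis of $\Ap$ over $\vp(\Ap)$, and the $\vp(n_i)$ form a basis of $\vp^*N$ over $\Ap$. So $\vp^*N=\bigoplus_a(1+\pi)^a\vp(N)$. The operator $\psi$ is injective on the summand with $a=0$ and kills the others. Hence
\[
 (\vp^*N)^{\psi=0}=\bigoplus_{\delta\in\Delta}\delta\big((1+\pi)\vp(N)\big).
\]
As $\gamma(1+\pi)=(1+\pi)\vp(1+\pi)$, we have
\begin{equation}\label{X}
 (\gamma-1)\big((1+\pi)\vp(n)\big)=(1+\pi)\vp(Xn),\qquad\text{where } X=\pi+(1+\pi)(\gamma-1).
\end{equation}
Thus the compact $\OO[[\Gamma]]$-module $(1+\pi)\vp(N)$ is isomorphic to $N$, with $\gamma-1$ acting as $X$. We must show that the map $\OO[[X]]^d\to N$ given by $(g_i)\mapsto\sum g_i(X)n_i$ is bijective. Both sides are $\varpi$-adically complete and have no $\varpi$-torsion, so it suffices to do this modulo $\varpi$.

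Let $\bar N=N/\varpi N$ and $\gr^r=\pi^r\bar N/\pi^{r+1}\bar N$. By (W1), $\sigma_a$ acts on $\gr^r$ as the scalar $a^r$. In particular $\gamma$ acts trivially on every $\gr^r$, so $\gamma-1$ induces a map $\gr^r\to\gr^{r+1}$. This map commutes with $\sigma_{-1}$, which acts on its source and target by opposite signs. Since $p$ is odd, the map is zero. Therefore $X$ induces multiplication by $\pi$ from $\gr^r$ to $\gr^{r+1}$, and $X^rn_1,\dots,X^rn_d$ give a basis of $\gr^r$ for every $r$. As $\bar N$ is $\pi$-adically complete, each of its elements is uniquely of the form $\sum_{i,r}c_{i,r}X^rn_i$ with $c_{i,r}\in\OO/\varpi$.
\end{proof}

From now on $V$ is as in \S\ref{iwasawa}. Call a $\Bp$-basis $n_1,\dots,n_d$ of $\NN(V)$ \emph{adapted} if the elements
\[
 m_i=(1+\pi)\vp(n_i)
\]
form a $\Lambda_E$-basis of $(\vp^*\NN(V))^{\psi=0}$. Put $\nu_i=n_i(0)\in D$. By Theorem~\ref{free}, any basis of $\NN(T)$ is adapted, and hence so is its transform by any matrix in $\GL_d(E)$. Thus every basis of $D$ lifts to an adapted basis. Note that $(1-\vp)x_z$ lies in $(\vp^*\NN(V))^{\psi=0}$ by (W2).

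\begin{definition}
The \emph{Coleman maps} of an adapted basis are the $\Lambda_E$-linear maps $\Col_i:\HIw^1(\Qp,V)\to\Lambda_E$ defined by
\begin{equation}\label{col}
 \LL(z):=(1-\vp)x_z=\sum_i\Col_i(z)\cdot m_i.
\end{equation}
\end{definition}

These are the maps written $\underline{\Col}_i$ in \cite{LLZ10}.

\subsection{Comparison with \texorpdfstring{$\Dcris$}{Dcris}}

By (W3), $x_z$ is the Amice transform of a $D$-valued distribution $\mu_z$ on $\Zp$. Since $\psi x_z=x_z$, the element $\LL(z)=(1-\vp\psi)x_z$ is the restriction of $\mu_z$ to $\Zp^\times$. We read \eqref{col} as an identity in $\calH\otimes D$. For a Dirichlet character $\theta$ of conductor $p^n$, put $\tau(\theta)=\sum_b\theta(b)\zeta_n^b$. Here and below $b$ runs over $(\ZZ/p^n)^\times$.

\begin{proposition}\label{regulator}
Let $z\in\HIw^1(\Qp,V)$.
\begin{itemize}
\item[(i)] If $\ell$ is a linear form on $D$ with $\ell\circ\vp=\lambda^{-1}\ell$, then $\ell(\LL(z))$ has order $\le v_p(\lambda)$.
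\item[(ii)] If $j\ge0$ and $\theta$ has conductor $p^n>1$, then
\[
 (\chi^j\theta^{-1})(\LL(z))=\frac{j!\,p^{n(j+1)}}{\tau(\theta)}\,\vp^n\Big(\sum_b\theta(b)\,\sigma_be_{n,j}(z)\Big).
\]
\item[(iii)] If $\eta$ is a character of $\Delta$, then $\sum_i\eta(\Col_i(z))\,\nu_i=\vp^{-1}\big(\eta(\LL(z))\big)$. For trivial $\eta$, this equals $(\vp^{-1}-1)x_z(0)$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) After scaling, $\LL(z)\in\vp^*\NN(T)$. Let $w_1,\dots,w_d$ be a basis of $\NN(T)$. Iterating the inclusion $\NN(T)\subset\vp^*\NN(T)$, for each $n\ge1$ we can write $\LL(z)=\sum c_i\vp^n(w_i)$ with $c_i\in\Ap$. Then $\ell(\LL(z))=\lambda^{-n}\sum c_i\vp^n(\ell(w_i))$, and \eqref{norms} gives
\[
 \|\ell(\LL(z))\|_n\le p^{nv_p(\lambda)}\max_i\|\ell(w_i)\|_0.
\]

(ii) We have $x_z(\zeta_ne^{t/p^n}-1)=\int\zeta_n^ae^{at/p^n}d\mu_z(a)$ as power series in $t$. So \eqref{expn} says that
\[
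 \int_{\Zp}\zeta_n^aa^j\,d\mu_z(a)=j!\,p^{n(j+1)}\vp^n(e_{n,j}(z)).
\]
Apply $\sum_b\theta(b)\sigma_b$. The sum $\sum_b\theta(b)\zeta_n^{ab}$ equals $\theta^{-1}(a)\tau(\theta)$ if $a$ is a unit and is zero otherwise, which gives the formula.

(iii) The distribution $m_i=(1+\pi)\vp(n_i)$ is supported on $1+p\Zp$, where $\eta=1$. Hence $\eta(m_i)$ is its total mass $m_i(0)=\vp(\nu_i)$. Now apply $\eta$ to \eqref{col}. The total mass of $\LL(z)$ is $(1-\vp)x_z(0)$.
\end{proof}

\subsection{Modular forms}\label{forms}

Let $f$ be as in Theorem~\ref{selmer}, and let $E$ be the completion of its coefficient field. Let $V=V_{\bar f}(k-1)$ be the dual of Deligne's representation $V_f$, and $T$ a $G_\QQ$-stable lattice in it. At $p$, the representation $V$ is crystalline with Hodge--Tate weights $0$ and $k-1$. The line $\Fil^0D$ is spanned by the class $\omega$ of $\bar f$. The eigenvalues of $\vp$ on $D$ are $\alpha^{-1}$ and $\beta^{-1}$, so
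\begin{equation}\label{hecke}
 \vp^{-1}=a_p-p^{k-1}\vp\quad\text{on }D.
\end{equation}
The roots have complex absolute value $p^{(k-1)/2}$, so neither is $1$ or $p^{k-1}$. Hence $V|_{G_{\Qp}}$ has no quotient of the form $E(j)$, and \S\ref{iwasawa} applies.

The vector $\omega$ is not an eigenvector of $\vp$. If it were, weak admissibility would force its eigenvalue to be a unit. Both eigenlines would then be admissible, and $f$ would be ordinary and locally split. So $\omega,\vp\omega$ is a basis of $D$.

\begin{definition}\label{good}
An adapted basis of $\NN(V)$ is \emph{good} if $(\nu_1,\nu_2)=(\omega,\vp\omega)$ in the supersingular case, or if $\nu_1,\nu_2$ are eigenvectors of $\vp$ in the ordinary case.
\end{definition}

In \cite{LLZ10}, $\omega$ may be replaced by a non-zero multiple, which only rescales the Coleman maps. If $v_p(a_p)>\lfloor\frac{k-2}{p-1}\rfloor$, Berger, Li and Zhu \cite[\S3]{BLZ04} construct a basis of the Wach module of a lattice which, after twisting and scaling, lifts $(\omega,\vp\omega)$. It is good by Theorem~\ref{free}. For $a_p=0$ it is
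\begin{equation}\label{blz}
 n_1=\prod_{r\ge0}\big(\vp^{2r}(q)/p\big)^{k-1}\otimes\nu_1,\qquad n_2=\prod_{r\ge0}\big(\vp^{2r+1}(q)/p\big)^{k-1}\otimes\nu_2.
\end{equation}

Let $\Hh^r(T)=\varprojlim H^r_{\text{\'et}}(\ZZ[\zeta_n,1/p],j_*T)$ be the global Iwasawa cohomology of \cite[\S12.2]{Kat04}, and put $\Hh^r(V)=\Hh^r(T)[1/p]$. We suppress localization at $p$ from the notation. For $0\le j\le k-2$ and $\theta$ of conductor $p^n\geq1$, let $L^*(\theta,j)$ be the value $L(f,\theta,j+1)$, with its Euler factor at $p$ removed, divided by the period used in \cite[Theorems 12.5 and 16.2]{Kat04}. This period is non-zero and depends only on $j$ and $\theta(-1)$. We use three global facts.
\begin{itemize}
\item[(G1)] \cite[Theorems 12.4 and 12.5]{Kat04}. The module $\Hh^1(T)$ is torsion-free, and $\Hh^1(V)$ is free of rank one over $\Lambda_E$. The $\Lambda$-module of zeta elements attached to $T$ has a generator $\kato\in\Hh^1(V)$. It satisfies $\kato^\eta\ne0$ for all $\eta$ and, with the periods normalized accordingly,
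\[
 \sum_b\theta(b)\,\sigma_be_{n,j}(\kato)=L^*(\theta,j)\,\omega.
\]
\item[(G2)] \cite{AV75,Vis76}; see \cite[Theorem 16.2 and Remark 16.3]{Kat04}. For a root $\lambda$ with $v_p(\lambda)<k-1$, the function $L_{p,\lambda}$ is the unique distribution on $\Zp^\times$ of order $\le v_p(\lambda)$ such that, for $0\le j\le k-2$ and all $\theta$ of conductor $p^n>1$,
\[
 (\chi^j\theta^{-1})(L_{p,\lambda})=\frac{j!\,p^{n(j+1)}}{\lambda^n\,\tau(\theta)}\,L^*(\theta,j).
\]
\item[(G3)] If $k\ge3$, then $L(f,\theta,1)\neq0$ for all $\theta$ of $p$-power conductor. Indeed, the functional equation moves this value into the half-plane $\mathrm{Re}(s)\ge(k+1)/2$, which contains no zeros \cite{JS76}. If $k=2$, the same holds for all but finitely many such $\theta$ \cite{Roh84}.
\end{itemize}

\subsection{Bounded \texorpdfstring{$p$-adic $L$-functions}{p-adic L-functions}}

Fix a good basis, and put $L_{p,i}=\Col_i(\kato)\in\Lambda_E$.

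\subsubsection{Decomposition}

\begin{proof}[Proof of Theorem~\ref{decomp}]
For $\lambda\in\{\alpha,\beta\}$, define a linear form on $D$ by $\ell_\lambda(\omega)=1$ and $\ell_\lambda(\vp\omega)=\lambda^{-1}$. By \eqref{hecke}, $\ell_\lambda\circ\vp=\lambda^{-1}\ell_\lambda$. By Proposition~\ref{regulator}(i),(ii) and (G1), the distribution $\ell_\lambda(\LL(\kato))$ has the order and the values listed in (G2). So it equals $L_{p,\lambda}$, and \eqref{col} gives
\[
 L_{p,\lambda}=\ell_\lambda(m_1)\,L_{p,1}+\ell_\lambda(m_2)\,L_{p,2}.
\]
We may therefore take $\mathcal M=(\ell_\lambda(m_i))_{\lambda,i}$.

In the basis $\omega,\vp\omega$, the filtered $\vp$-module $D$ is defined over $\Qp(a_p)$ and depends only on $k$ and $a_p$. It determines the local representation, and hence the submodule $\NN(V)$ of $\Brig\otimes D$. So a good basis can be chosen once for each pair $(k,a_p)$.
\end{proof}

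\subsubsection{Non-vanishing}

We begin with a lemma for the trivial character.

\begin{lemma}\label{mass}
If $k\ge3$, there exists $z\in\Hh^1(V)$ with $x_z(0)\ne0$.
\end{lemma}

\begin{proof}
By (G1) and (G3), $e_{0,0}(\kato)$ is a non-zero multiple of $(1-\alpha/p)(1-\beta/p)\,\omega$. So, by \eqref{exp0}, we can take $z=\kato$ unless $p$ is a root. By the absolute value of the roots, that can only happen if $k=3$ and $a_p=2p$.

In this remaining case, let $z$ generate $\Hh^1(V)^\Delta$. Its image $z_0\in H^1(\QQ,V)$ is unramified outside $p$, and it is non-zero because $\Hh^1(V)^\Delta/(\gamma-1)$ injects into $H^1(\QQ,V)$. The Bloch--Kato group $H^1_f(\QQ,V_{\bar f}(r))$ vanishes for $1\le r\le k-1$ with $r\ne k/2$ \cite[Theorem 14.2(1)]{Kat04}. Hence $z_0$ is not crystalline at $p$.

Suppose that $x_z(0)=0$. By Proposition~\ref{regulator}(iii), $\gamma-1$ divides both $\Col_i(z)$ in $\Lambda_E^\Delta$. So $(\vp-1)x_z=(\gamma-1)y$ for some $\Delta$-invariant $y\in(\vp^*\NN(V))^{\psi=0}$. By the construction of the Fontaine isomorphism \cite[\S\S I.4--II.1]{CC99}, a non-zero multiple of $z_0$ classifies the extension obtained by adjoining to $\DD(V)$ a $\Delta$-invariant vector $e$ with $\gamma e=e+x_z$ and $\vp e=e+y$. The module $N=\NN(V)\oplus\Bp e$ satisfies the conditions of (W2), since $x_z\in\pi\NN(V)$ and $\vp^*N=\vp^*\NN(V)\oplus\Bp e$. So the extension is crystalline, a contradiction.
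\end{proof}

\begin{proposition}\label{nonzero}
In each of the cases (a)--(c) of Theorem~\ref{selmer}, we have $L_{p,i}^\eta\ne0$. For every $k\ge2$, there are good bases such that $L_{p,i}^\eta\ne0$ for all $i$ and $\eta$.
\end{proposition}

\begin{proof}
\emph{Cases (a) and (c).} By (G1), $\kato^\eta$ is a non-zero element of a free module of rank one over the domain $\Lambda_E^\eta$. So it suffices to find some $z\in\Hh^1(V)$ such that the $i$-th coordinate of
\[
 u=\eta(\Col_1(z))\,\nu_1+\eta(\Col_2(z))\,\nu_2
\]
is non-zero. If $\eta\neq1$, take $z=\kato$. By Proposition~\ref{regulator}(ii),(iii), (G1) and (G3), $u$ is a non-zero multiple of $\omega$. In case (a) we have $\omega=\nu_1$. In case (c) both coordinates of $\omega$ are non-zero, since it is not an eigenvector.

If $\eta=1$, take $z$ as in Lemma~\ref{mass}. By \eqref{hecke}, the condition $(1-p^{-1}\vp^{-1})x_z(0)\in E\omega$ from \eqref{exp0} means that $x_z(0)=c\,(1-p^{k-2}\vp)\omega$ for a scalar $c$, which is non-zero. Hence
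\[
 u=c\,(\vp^{-1}-1)(1-p^{k-2}\vp)\,\omega=c\,(a_p-1-p^{k-2})\,\omega+c\,(p^{k-2}-p^{k-1})\,\vp\omega.
\]
In case (a) both coefficients on the right are non-zero, as $a_p$ is not a unit. In case (c) the operator in the middle is diagonal in the basis $\nu_1,\nu_2$, with entries $(\lambda-1)(1-p^{k-2}/\lambda)$. These are non-zero, since $\lambda\ne1$ and $v_p(\lambda)\in\{0,k-1\}$.

\emph{Case (b).} For any $f$ as in \S\ref{forms}, Proposition~\ref{regulator}(ii), (G1) and (G3) show that the values of $\LL(\kato)^\eta$ at characters include non-zero multiples of $\vp^n\omega$ for all large $n$. So these values span $D$. For the basis \eqref{blz}, each $m_i$ takes values in the line spanned by $\vp(\nu_i)$. By \eqref{col}, neither $L_{p,1}^\eta$ nor $L_{p,2}^\eta$ can vanish.

\emph{The last assertion.} Start from any good basis. We have just seen that $\LL(\kato)^\eta\ne0$, so $(L_{p,1}^\eta,L_{p,2}^\eta)\ne(0,0)$ for each $\eta$. The operator $X$ of \eqref{X} maps $\NN(V)$ into $\pi\NN(V)$. So for all sufficiently small $c\in\Zp$, the elements $n_i+cXn_{3-i}$ form a basis lifting $\nu_1,\nu_2$. By \eqref{X}, this change replaces $m_i$ by $m_i+c(\gamma-1)m_{3-i}$. The determinant $1-c^2(\gamma-1)^2$ is a unit of $\Lambda$, so the new basis is good. Up to this unit, $L_{p,i}$ is replaced by $L_{p,i}-c(\gamma-1)L_{p,3-i}$. For each pair $(i,\eta)$, the $\eta$-component of this element vanishes for at most one value of $c$.
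\end{proof}

\begin{remark}
There are only countably many newforms, so a single $c$ serves for all supersingular forms with given $k$ and $a_p$. The last assertions of Theorems~\ref{decomp} and~\ref{selmer} can therefore be achieved with the same basis.
\end{remark}

\section{Relations to existing work}\label{existing}

\subsection{The freeness theorem}

Theorem 3.5 of \cite{LLZ10}, whose proof is due to Berger, gives the conclusion of Theorem~\ref{free} after a modification of the basis. It is still stated for a suitably chosen basis in \cite[Proposition 4.1]{LZ25}. Berger's proof matches two filtrations under the Mellin transform and runs a $p$-adic approximation inside an induction along them. A second, computational proof in \cite[\S4.3]{LLZ10} handles the Berger--Li--Zhu basis, and \cite[Proposition 5.2]{LZ13} handles bases in rank one and in an ordinary case. Theorem~\ref{free} replaces all three arguments.

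The identity \eqref{X}, and the idea of comparing $X$ with multiplication by $\pi$, go back to Cherbonnier and Colmez \cite{CC98,CC99}. They are used to study the kernel of $\psi$ on general $(\vp,\Gamma)$-modules in \cite{Col10b}, \cite{Che13} and \cite{KPX14}, where one shrinks $\Gamma$ and estimates the error. Berger's proof already uses the prime-to-$p$ part of $G_\infty$ to gain a power of $\pi$ on a modified basis \cite[Lemma 3.9]{LLZ10}. The point added here is that, modulo $\varpi$, parity gains this power on the whole module. No estimate, shrinking or change of basis is then needed.

\subsection{The decomposition}

In \cite[\S3.4]{LLZ10}, the map $1-\vp$ is compared with the adjoint of Perrin-Riou's exponential by following Berger's proof of the explicit reciprocity law. Then \cite[Theorem 16.6]{Kat04} is invoked to reach $L_{p,\lambda}$. The sequel \cite{LLZ11} quotes the comparison from \cite[Theorem II.13]{Ber03} instead. We need neither the comparison nor that theorem of Kato, because Proposition~\ref{regulator} checks the defining properties of $L_{p,\lambda}$ directly.

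Viewing $x_z$ as a distribution is Colmez's approach to $L_{p,\lambda}$ \cite{Col04}. Formula (ii) can be found in \cite[Appendix B]{LZ14}, and growth estimates like (i) in \cite{BB10}. The values of $L_{p,i}$ at characters of $\Delta$ were computed in \cite[\S3.5]{LLZ10} by inverting the matrix of the decomposition. Formula (iii) avoids this inversion, so it allows $\alpha=\beta$ and treats the ordinary case at the same time.

The equality $a_p=p+p^{k-2}$ is discarded in \cite[\S3.4]{LLZ10} on account of the Weil bound, but the bound permits it when $k=3$. This is the only reason for the last two paragraphs of the proof of Lemma~\ref{mass}. The local argument there is an instance of the description of crystalline classes by Wach modules \cite{Abh24}. Changes of basis were used in \cite{LLZ11} to improve the images of the Coleman maps, a question we do not take up.

\section{Main conjectures}

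The remaining step is the duality argument of Kobayashi \cite[\S7]{Kob03}, which is also used in \cite[\S6]{LLZ10}.

\subsection{Kato's main conjecture}

Choose $m\ge0$ with $\varpi^m\kato\in\Hh^1(T)$, and put $Q=\Hh^1(T)/\Lambda\varpi^m\kato$. This module is torsion by (G1). Kato proves the following \cite[Theorems 12.4 and 12.5]{Kat04}.
\begin{itemize}
\item[(G4)] The module $\Hh^2(T)$ is finitely generated and torsion, and $\Char(\Hh^2(T)^\eta)$ divides $\Char(Q^\eta)$ after inverting $p$. Under the hypothesis on $\SL_2(\Zp)$ in Theorem~\ref{selmer}, one can take $m=0$.
\end{itemize}
With $m=0$, the $\eta$-component of Kato's main conjecture for $T$ is the equality $\Char(\Hh^2(T)^\eta)=\Char(Q^\eta)$.

\subsection{Reformulation of Kato's main conjecture}

Let $W=\Hom(T,\mu_{p^\infty})$. Let $S\subset H^1(\QQ_\infty,W)$ be the group of classes which are locally trivial at all places not above $p$.

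\begin{definition}\label{selmerdef}
The group $\Sel^i_p(f/\QQ_\infty)$ consists of the classes in $S$ whose localization at $p$ annihilates the kernel of $\Col_i:\HIw^1(\Qp,T)\to I_i$ under local Tate duality. Its Pontryagin dual is denoted by $\XX_i$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{selmer}]
By Proposition~\ref{nonzero}, it suffices to prove the conclusions whenever $L_{p,i}^\eta\ne0$. Poitou--Tate duality (see \cite[\S17.13]{Kat04} and \cite[\S7]{Kob03}) gives an exact sequence
\[
 \Hh^1(T)\to\HIw^1(\Qp,T)\to S^\vee\to\Hh^2(T)\to\HIw^2(\Qp,T).
\]
By local duality, the last term is the module of coinvariants of $T(-1)$ under $G_{\Qp(\mu_{p^\infty})}$. It is finite, because the crystalline characters of $G_\infty$ are the powers of $\chi$, and $V|_{G_{\Qp}}$ has no quotient $E(j)$.

Dividing the second and third terms by $\ker(\Col_i)$ and its image turns them into $I_i$ and $\XX_i$. The map $\Hh^1(T)^\eta\to I_i^\eta$ is non-zero and both modules are torsion-free, the first of rank one. So this map is injective, and we obtain an exact sequence
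\[
 0\to Q^\eta\to I_i^\eta/(\varpi^mL_{p,i}^\eta)\to\XX_i^\eta\to\Hh^2(T)^\eta\to(\text{finite}).
\]
Since $I_i^\eta$ is a finitely generated $\Lambda^\eta$-submodule of $\Lambda_E^\eta$, the module $I_i^\eta/(\varpi^mL_{p,i}^\eta)$ is torsion. Hence $\XX_i^\eta$ is torsion, and
\begin{equation}\label{char}
 \Char(\XX_i^\eta)\,\Char(Q^\eta)=\Char\big(I_i^\eta/(\varpi^mL_{p,i}^\eta)\big)\,\Char(\Hh^2(T)^\eta).
\end{equation}
After inverting $p$, the module $I_i^\eta$ becomes an ideal of $\Lambda_E^\eta$, so the first factor on the right divides $L_{p,i}^\eta$. The second divides $\Char(Q^\eta)$ by (G4). Thus $\Char(\XX_i^\eta)$ divides $\varpi^nL_{p,i}^\eta$ for some $n\geq0$. Under the hypothesis on $\SL_2(\Zp)$ we take $m=0$, and \eqref{char} gives the stated equivalence.
\end{proof}

\begin{remark}
Definition~\ref{selmerdef} imposes the local condition at $p$ used in \cite{CLW26}, and it is the one required by the Poitou--Tate sequence in \cite[\S6.2]{LLZ10}. Taken literally, \cite[Definition 6.4]{LLZ10} describes the intersection of our group with the Bloch--Kato Selmer group. In the supersingular case this changes nothing, since $\varprojlim H^1_f(\Qp(\zeta_n),T)=0$ by \cite{PR00}. In all cases, cotorsion and the divisibility pass to that subgroup, because its dual is a quotient of $\XX_i$.
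\end{remark}

\end{document}
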